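# Short loops, long loops, and the central charge of a regularized Liouville surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ang, Park, Pfeffer and Sheffield showed that weighting a regularized Liouville quantum gravity surface by the $(-\mathbf c'/2)$-th power of its Laplacian determinant adds $\mathbf c'$ to its matter central charge. Their surfaces are not smooth, so they take the Polyakov–Alvarez formula as the definition of the determinant. We give a short proof of their theorem that does not assume this formula and applies to the determinant defined by the spectrum. The Dirichlet energy appears as the gap in Jensen's inequality along short Brownian loops, and the area term comes from the law of large numbers along long ones.

## 1 Introduction

In Polyakov's description [Pol81] of Liouville quantum gravity (LQG), matter of central charge $\mathbf c$ enters the law of a random surface through the factor $(\det\Delta)^{-\mathbf c/2}$. In the probabilistic description, it enters through the parameter $Q>0$ given by
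$$\mathbf c=25-6Q^2 .$$

The main result of Ang, Park, Pfeffer and Sheffield [APPS22, Theorems 1.2 and 6.9] reconciles the two. They cut a square into dyadic squares of comparable quantum size, as in [GHPR20]. They then replace the Gaussian free field by its conditional expectation given its averages on those squares, which produces a random metric $g$ on the sphere. We prove their result in the following form, made precise in Theorem 4.2.

**Theorem 1.1.** *Condition the regularized surface to have $n$ squares. There is a measure $L_n$, not depending on $\mathbf c$, such that for every $\mathbf c<25$ the law of the surface is proportional to*
$$({\det}'_\zeta\Delta_g)^{(25-\mathbf c)/2}\,L_n(dg).$$
*Hence, if also $\mathbf c+\mathbf c'<25$, weighting by $({\det}'_\zeta\Delta_g)^{-\mathbf c'/2}$ changes the central charge from $\mathbf c$ to $\mathbf c+\mathbf c'$.*

The theorem combines two facts: the probability density of the surface is an exponential of the Dirichlet energy, and so is its determinant. The first is elementary. The difficulty lies in the second, which we prove directly.

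**Proposition 1.2.** *Let $(M,g_0)$ be a smooth closed connected surface with area measure $dx$ and curvature $K$. Let $g=e^{2\sigma}g_0$, where $\sigma\in C^{1,\alpha}(M)$ and $0<\alpha<1$. The spectral zeta function of $g$ extends holomorphically to $\{\operatorname{Re}s>-\alpha/2\}\setminus\{1\}$, and*
$$\log\frac{{\det}'_\zeta\Delta_g}{\mathrm{Vol}(g)}=\log\frac{{\det}'_\zeta\Delta_{g_0}}{\mathrm{Vol}(g_0)}-\frac1{12\pi}\int_M\big(|\nabla\sigma|^2+2K\sigma\big)\,dx. \tag{1.1}$$

For smooth $\sigma$, this is the Polyakov–Alvarez formula [Pol81, Alv83]. Its usual proof [OPS88] differentiates the determinant along a path of metrics and uses a heat kernel expansion for each metric on the path. The regularized LQG surfaces have discontinuous curvature. For this reason [APPS22] leaves the continuation of their zeta functions open and adopts (1.1) as a definition.

The closest work is that of Park, Pfeffer and Sheffield [PPS23, Theorem 1.9], who justify that definition in terms of truncated masses of Brownian loops. We take from them the idea of timing the loops of one smooth metric by two clocks and finding the Dirichlet energy in the discrepancy. Their proof locates the scale at which each loop shape crosses the truncation threshold, controls exceptional loops and base points, and then passes from the plane to surfaces. It also covers Lipschitz factors and gives uniform estimates, which Theorem 1.1 does not need.

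Our simplification is to compare $s$-th powers of durations. Write $w=e^{2\sigma}$, and let $\langle\cdot\rangle$ denote the time average along a loop. The zeta function of $g$ involves $\langle w\rangle^s$, whereas the integral of $\langle w^s\rangle$ can be read off the diagonal of the heat kernel of $g_0$. To leading order, their difference is a multiple of a variance, and so involves only two points of the loop. One Taylor expansion and one Gaussian second moment therefore replace the threshold analysis. We need no path of metrics, no exceptional sets and no reduction to the plane.

The remaining step is the Gaussian density computation of [APPS22]. We do it without coordinates, which removes their orthonormalization and their comparison of two laws on each partition. The gain in that step is one of economy only, and the idea is theirs. A reader content with (1.1) as a definition needs only Section 4.

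### Outline

Section 2 defines the determinant and the loop measure and states the classical estimates we use. Section 3 proves Proposition 1.2. Section 4 defines the random surface and proves Theorem 1.1. Section 5 poses two questions.

## 2 Defining the determinant and the loop measure

Throughout Sections 2 and 3 we are in the setting of Proposition 1.2. Let $\Delta\ge0$ and $d=d(x,y)$ be the Laplacian and the distance of $g_0$. Let $p_t$ be the kernel of $e^{-t\Delta}$, and put
$$q_t(x,y)=(4\pi t)^{-1}e^{-d(x,y)^2/4t}.$$

We use the classical expansion of this fixed smooth heat kernel ([MP49, MS67]; see [Cha84, Chapter VI]). Uniformly for $x,y\in M$ and $0<t\le1$,
$$p_t(x,y)=q_t(x,y)\big(1+O(t+d^2)\big)+O(t),\qquad p_t(x,x)=\frac1{4\pi t}+\frac{K(x)}{12\pi}+O(t). \tag{2.1}$$
In normal coordinates one sees that $\int q_t\,d^k\,dy=O(t^{k/2})$ for $k\geq0$. Thus (2.1) gives
$$p_t=q_t+O(1),\qquad \int p_t\,d^2\,dy=O(t). \tag{2.2}$$
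We also use that $p_t\to1/\mathrm{Vol}(g_0)$ uniformly as $t\to\infty$.

The Laplacian of $g$ is $\Delta_g=w^{-1}\Delta$, acting on $L^2(w\,dx)$. By the min–max principle, its eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ are comparable to those of $\Delta$, so $\lambda_j\asymp j$ by Weyl's law. Set
$$\theta_g(t)=\sum_{j\ge0}e^{-t\lambda_j},\qquad \zeta_g(s)=\sum_{j\ge1}\lambda_j^{-s}.$$
Then $\theta_g-1$ decays exponentially at infinity, and
$$\Gamma(s)\zeta_g(s)=\int_0^\infty t^{s-1}\big(\theta_g(t)-1\big)\,dt\qquad(\operatorname{Re}s>1). \tag{2.3}$$
When $\zeta_g$ continues analytically to $0$, we define ${\det}'_\zeta\Delta_g=e^{-\zeta_g'(0)}$. For $g_0$, inserting (2.1) in (2.3) gives a continuation to $\{\operatorname{Re}s>-1\}\setminus\{1\}$.

Next we define a measure $m_t$ on loops $\omega:\mathbb R/\mathbb Z\to M$. Choose $x$ from $p_t(x,x)\,dx$, run a Brownian bridge of duration $t$ from $x$ to $x$ with transition kernel $p$, and rescale time to $[0,1]$. The measure $m_t$ has mass $\theta_{g_0}(t)$ and is invariant under rotations of $\mathbb R/\mathbb Z$. For $0<r<1$,
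$$(\omega_0,\omega_r)\ \text{ has density }\ p_{rt}(x,y)\,p_{(1-r)t}(x,y). \tag{2.4}$$

The rooted Brownian loop measure [LW04] is $\mu=m_t(d\omega)\,dt/t$. We write integrals against these measures with square brackets, and put
$$\langle f\rangle=\int_0^1f(\omega_r)\,dr,\qquad T=t\langle w\rangle .$$
Thus $T$ is the duration of the loop in the metric $g$.

The following lemma is a form of the conformal invariance of $\mu$ [LW04]. Such relations between loops and spectra appear in [Dub09, LJ10, APPS22]. We include a proof because $w$ is not smooth.

**Lemma 2.1.** *The image of $\mu$ under $T$ is $\theta_g(T)\,dT/T$.*

*Proof.* For $\kappa>0$, let $k_t$ be the kernel of $e^{-t(\Delta+\kappa w)}$, and let $G=\int_0^\infty k_t\,dt$. Rotation invariance and the Feynman–Kac formula give
$$\begin{aligned}\mu[T^2e^{-\kappa T}]&=\int_0^\infty t\,dt\int_0^1dr\iint k_{rt}(x,y)\,k_{(1-r)t}(x,y)\,w(x)w(y)\,dx\,dy\\&=\iint G(x,y)^2\,w(x)w(y)\,dx\,dy .\end{aligned}$$
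Since $(\Delta_g+\kappa)^{-1}=(\Delta+\kappa w)^{-1}w$, the last integral is the squared Hilbert–Schmidt norm of $(\Delta_g+\kappa)^{-1}$ on $L^2(w\,dx)$. It therefore equals
$$\sum_{j\ge0}(\lambda_j+\kappa)^{-2}=\int_0^\infty T^2e^{-\kappa T}\,\theta_g(T)\,\frac{dT}T .$$
Uniqueness of Laplace transforms finishes the proof. $\square$

## 3 Computing the determinant from short and long loops

We begin with the short loops.

**Lemma 3.1.** *As $t\to0$, locally uniformly in $s\in\mathbb C$,*
$$m_t\big[\langle w\rangle^s-1\big]=\frac{A(s)}t+B(s)+O(t^{\alpha/2}),$$
*where*
$$A(s)=\frac1{4\pi}\int(w^s-1)\,dx,\qquad B(s)=\frac1{12\pi}\int\Big((w^s-1)K+s(1-s)\,w^s|\nabla\sigma|^2\Big)dx .$$

*Proof.* By rotation invariance, $m_t[\langle w^s\rangle-1]=\int(w^s-1)\,p_t(x,x)\,dx$. In view of (2.1), it suffices to show that
$$m_t\big[\langle w\rangle^s-\langle w^s\rangle\big]=\frac{s(1-s)}{12\pi}\int w^s|\nabla\sigma|^2dx+O(t^{\alpha/2}). \tag{3.1}$$

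The function $Y=2\sigma-2\langle\sigma\rangle$ is bounded uniformly over loops, and $\langle Y\rangle=0$. Taylor's formula gives
$$\langle w\rangle^s-\langle w^s\rangle=e^{2s\langle\sigma\rangle}\big(\langle e^Y\rangle^s-\langle e^{sY}\rangle\big)=\tfrac12s(1-s)\,e^{2s\langle\sigma\rangle}\langle Y^2\rangle+O(\langle|Y|^3\rangle).$$
Write $\langle Y^2\rangle=2\iint(\sigma(\omega_r)-\sigma(\omega_{r'}))^2\,dr\,dr'$. Inside this integral, substitute
$$e^{2s\langle\sigma\rangle}=w^s(\omega_{r'})+O(|Y(\omega_{r'})|).$$
By Hölder's inequality, the new error is again $O(\langle|Y|^3\rangle)$. Since $\sigma$ is Lipschitz, Jensen's inequality bounds $\langle|Y|^3\rangle$ by a constant times $\iint d(\omega_r,\omega_{r'})^3\,dr\,dr'$. Rotating $r'$ to $0$, we find that the left side of (3.1) equals
$$\int_0^1m_t\Big[s(1-s)\,w^s(\omega_0)\big(\sigma(\omega_r)-\sigma(\omega_0)\big)^2+O\big(d(\omega_0,\omega_r)^3\big)\Big]dr. \tag{3.2}$$

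Put $a=rt$, $b=(1-r)t$ and $\tau=r(1-r)t$. Then $q_aq_b=q_\tau/(4\pi t)$, and (2.2) gives
$$p_ap_b-q_aq_b=(p_a-q_a)p_b+q_a(p_b-q_b)=O(p_b+q_a).$$
So for any $F(x,y)=O(d^2)$, equations (2.2) and (2.4) yield, uniformly in $r$,
$$m_t[F(\omega_0,\omega_r)]=\frac1{4\pi t}\iint q_\tau F\,dx\,dy+O(t). \tag{3.3}$$
For $F=d^3$, this is $O(t^{1/2})$.

For $F=w^s(x)(\sigma(y)-\sigma(x))^2$, use normal coordinates $y=\exp_xv$ on a ball of fixed small radius. The complement of the ball contributes an amount exponentially small in $1/\tau$. On the ball,
$$F=w^s(x)\,(\nabla\sigma(x)\cdot v)^2+O(|v|^{2+\alpha}),\qquad dy=(1+O(|v|^2))\,dv,$$
and $q_\tau$ is the centered Gaussian density with covariance $2\tau I$. Hence (3.3) equals
$$\frac{r(1-r)}{2\pi}\int w^s|\nabla\sigma|^2dx+O(t^{\alpha/2}).$$
Inserting these estimates in (3.2) and using $\int_0^1r(1-r)\,dr=\frac16$ proves (3.1). $\square$

The long loops see only the mean $\bar w=\mathrm{Vol}(g)/\mathrm{Vol}(g_0)$.

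**Lemma 3.2.** *As $R\to\infty$, we have $\mu[\mathbf 1_{T\le R}-\mathbf 1_{t\le R}]\to-\log\bar w$.*

*Proof.* Let $f=w-\bar w$. As $t\to\infty$, the mass of $m_t$ tends to $1$ and, for each $r$, the density (2.4) tends uniformly to a constant. Since $\int f\,dx=0$, bounded convergence gives
$$m_t\big[(\langle w\rangle-\bar w)^2\big]=\int_0^1m_t[f(\omega_0)f(\omega_r)]\,dr\longrightarrow0 .$$
Substituting $t=Rv$, we obtain
$$\mu[\mathbf 1_{T\le R}-\mathbf 1_{t\le R}]=\int_0^\infty m_{Rv}\big[\mathbf 1_{v\langle w\rangle\le1}-\mathbf 1_{v\le1}\big]\frac{dv}v\longrightarrow\int_1^{1/\bar w}\frac{dv}v .$$
Bounded convergence applies here because the integrand vanishes unless $|\log v|\le2\|\sigma\|_\infty$. $\square$

*Proof of Proposition 1.2.* Fix $R>0$. For $\operatorname{Re}s>1$, equation (2.3) and Lemma 2.1 give
$$\begin{aligned}\Gamma(s)\big(\zeta_g(s)-\zeta_{g_0}(s)\big)={}&\int_0^Rt^{s-1}m_t\big[\langle w\rangle^s-1\big]dt+\mu\big[T^s(\mathbf 1_{T\le R}-\mathbf 1_{t\le R})\big]\\&+\int_R^\infty t^{s-1}\big(\theta_g(t)-\theta_{g_0}(t)\big)dt .\end{aligned}\tag{3.4}$$
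The third term is entire by exponential decay. The second is entire because its integrand is supported where $t$ and $T$ are comparable to $R$, a set of finite mass.

Let $E(t,s)$ denote the remainder in Lemma 3.1, which is entire in $s$. The first term of (3.4) is
$$\frac{A(s)}{s-1}R^{s-1}+\frac{B(s)}sR^s+\int_0^Rt^{s-1}E(t,s)\,dt .$$
Now $A$, $B$ and $E(t,\cdot)$ all vanish at $s=0$. This expression is therefore holomorphic on $\{\operatorname{Re}s>-\alpha/2\}\setminus\{1\}$, and its value at $0$ is $B'(0)$ for every $R$. In particular, $\zeta_g$ has the claimed continuation.

Since $1/\Gamma(s)=s+O(s^2)$, the value of (3.4) at $0$ is $\zeta_g'(0)-\zeta_{g_0}'(0)$. Set $s=0$ and let $R\to\infty$. The third term tends to $0$, so Lemma 3.2 gives
$$\zeta_g'(0)-\zeta_{g_0}'(0)=B'(0)-\log\bar w=\frac1{12\pi}\int\big(2K\sigma+|\nabla\sigma|^2\big)dx-\log\bar w .$$
This is (1.1). $\square$

## 4 Weighting the square subdivision model

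### 4.1 Defining the surface

We recall the model of [APPS22, Section 6]. Fix $\epsilon>0$ and a smooth conformal metric $g_0$ on the Riemann sphere that is Euclidean near $\mathbb S=[0,1]^2$. By Gauss–Bonnet, $\int K\,dx=4\pi$.

Let $H$ be the Hilbert space of functions $f\in H^1$ with $\int fK\,dx=0$, with norm
$$\|f\|^2=(f,f)_\nabla=\frac1{2\pi}\int|\nabla f|^2dx .$$
The Gaussian free field $h$ is the standard Gaussian field on $H$. That is, $(h,f)_\nabla$ is linear in $f$ and is centered Gaussian with variance $\|f\|^2$.

Let $S\subset\mathbb S$ be a dyadic square, with side length $|S|$. For $\phi\in H$, or for $\phi$ a multiple of $h$, the average of $\phi$ on $S$ is $\phi_S=(\phi,\psi_S)_\nabla$, where $\psi_S\in H$ solves
$$\Delta\psi_S=2\pi|S|^{-2}\mathbf 1_S-K/2 .$$
The right side is bounded, so $\psi_S\in W^{2,4}\subset C^{1,1/2}$ by elliptic regularity.

For a finite dyadic partition $P$ of $\mathbb S$, let $V_P=\operatorname{span}\{\psi_S:S\in P\}$. Since $K=0$ on $\mathbb S$, the functions $\Delta\psi_S$ for $S\in P$ are linearly independent, so $\dim V_P=\#P$. The conditional expectation $h^P$ of $h$ given $(h_S)_{S\in P}$ is the orthogonal projection of $h$ onto $V_P$. It is a standard Gaussian vector in $V_P$.

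Call $S$ *small* for $\phi$ if $|S|e^{\phi_S}\le\epsilon$. Let $\mathcal P(\phi)$ be the set of maximal small dyadic squares.

If $\mathcal P(h/Q)$ is finite, it is almost surely a partition of $\mathbb S$. Indeed, otherwise some dyadic square has no small descendant. This has probability zero: since $\operatorname{Var}h_S=O(1+\log|S|^{-1})$, the probability that $S$ is small tends to $1$ as $|S|\to0$.

**Definition 4.1.** Let $\mathbf c=25-6Q^2$ with $Q>0$. When $N=\#\mathcal P(h/Q)$ equals $n<\infty$, put $U=h^{\mathcal P(h/Q)}/Q$. The *regularized LQG surface* is the sphere with metric $g_U$, where
$$g_u=e^{2(u+C)}g_0,\qquad C=\tfrac14\log n-\tfrac34\log\mathrm{Vol}(e^{2u}g_0).$$
We write $\nu_{\mathbf c,n}$ for the law of $g_U$ given $N=n$.

The possible values of $n$ are $1,4,7,\dots$; see Remark 4.3.

### 4.2 Proving the weighting theorem

Let $\Lambda_P=\{u\in V_P:\mathcal P(u)=P\}$, equipped with the Lebesgue measure of the Euclidean space $V_P\subset H$. Let $\ell_n$ be the sum of these measures over the finitely many $P$ with $n$ squares. Let $L_n$ be the image of $\ell_n$ under $u\mapsto g_u$. Neither measure involves $\mathbf c$.

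**Theorem 4.2.** *For every $\epsilon>0$, $n\in\{1,4,7,\dots\}$ and $\mathbf c<25$,*
$$\nu_{\mathbf c,n}(dg)\ \propto\ ({\det}'_\zeta\Delta_g)^{(25-\mathbf c)/2}\,L_n(dg). \tag{4.1}$$
*If also $\mathbf c+\mathbf c'<25$, then $({\det}'_\zeta\Delta_g)^{-\mathbf c'/2}\,\nu_{\mathbf c,n}(dg)$ is a finite measure, and its normalization is $\nu_{\mathbf c+\mathbf c',n}$.*

*Proof.* The equality $\mathcal P(\phi)=P$ says that the members of $P$ are small and their strict ancestors are not. All these squares are unions of members of $P$, so $h$ and $h^P$ have the same averages on them. Thus $\mathcal P(h/Q)=P$ exactly when $h^P/Q\in\Lambda_P$. Summing the Gaussian densities of the vectors $h^P/Q$ gives
$$\mathbb P[U\in du,\ N=n]=\Big(\frac{Q^2}{2\pi}\Big)^{n/2}\big(e^{-\|u\|^2/6}\big)^{3Q^2}\,\ell_n(du). \tag{4.2}$$

Apply Proposition 1.2 with $\sigma=u+C$. Writing $D={\det}'_\zeta\Delta_{g_0}/\mathrm{Vol}(g_0)$, we get
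$${\det}'_\zeta\Delta_{g_u}=D\,e^{2C}\,\mathrm{Vol}(e^{2u}g_0)\,e^{-\|u\|^2/6-2C/3}=D\,n^{1/3}\,e^{-\|u\|^2/6}. \tag{4.3}$$
Since $3Q^2=(25-\mathbf c)/2$, these two identities give (4.1). Applying (4.1) at $\mathbf c$ and at $\mathbf c+\mathbf c'$ gives the last assertion. $\square$

In [APPS22, Theorem 6.9], the determinant is by definition a constant times $e^{-\|U\|^2/6}$, so that statement follows from (4.2) alone. (The display preceding that theorem has $2U$ in place of $U$. This is a misprint, since its proof uses $U$.)

**Remark 4.3.** The numbers $x_S=u_S+\log(|S|/\epsilon)$, for $S\in P$, are affine coordinates on $V_P$. In these coordinates $\Lambda_P$ is a convex polyhedron.

It contains the cube $(-\log2,0)^n$, because a strict ancestor has at least twice the side length of each member of $P$ inside it. So every dyadic partition has positive probability. Each subdivision adds three squares, which gives the list of possible $n$.

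If $n>1$, then on $\Lambda_P$ each $u_S$ is bounded above, while $\sum_{S\in P}|S|^2u_S=u_{\mathbb S}>\log\epsilon$. Hence $\Lambda_P$ is bounded and $L_n$ is finite. The reference measure in Theorem 1.1 thus comes from the uniform distribution on a finite union of polytopes.

## 5 Open questions

By Remark 4.3, for $n>1$ the right side of (4.1) can be normalized for every real $\mathbf c$, including values for which $Q$ is zero or imaginary.

**Question 5.1.** What is the geometry of $\nu_{\mathbf c,n}$ as $n\to\infty$ when $\mathbf c\ge25$, and in particular in the uniform case $\mathbf c=25$?

For a surface with boundary, [PPS23] asks about a non-smooth version of Alvarez's formula. In that setting the long loops contribute nothing, so only Lemma 3.1 needs a substitute.

**Question 5.2.** Can the boundary terms be obtained as briefly from the Jensen gap of loops near the boundary?
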